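\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand\oo{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Cliff{\mathrm{Cliff}}

\begin{document}

\title[Zeros of sections of Lazarsfeld-Mukai bundles]{Zeros of sections of Lazarsfeld-Mukai bundles and a theorem of Lelli-Chiesa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth curve on a $K3$ surface without $(-2)$-curves. Lelli-Chiesa proved the modified Donagi-Morrison Conjecture for those linear series $A$ on $C$ that have no unexpected secant varieties up to deformation. We give a short proof of her theorem, which needs neither stability nor generalized Lazarsfeld-Mukai bundles. By linear algebra, some section of the Lazarsfeld-Mukai bundle of $A$ vanishes at two points. If it vanishes along a curve, it yields the line bundle predicted by the conjecture. If not, it yields a deformation of $A$ that fails to separate two points, and this is already unexpected when $\dim|A|\geq 3$. Pencils and nets are settled by an endomorphism of rank one.
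\end{abstract}

\maketitle

\section{Introduction}

Since the work of Lazarsfeld \cite{laz} and Green-Lazarsfeld \cite{gl}, special linear series on a curve $C$ contained in a $K3$ surface $S$ have been studied through vector bundles on $S$. A complete, base point free linear series $A$ of type $g^r_d$ on $C$ determines a bundle $E_{C,A}$ of rank $r+1$, its \emph{Lazarsfeld-Mukai bundle} (LM bundle). When the Brill-Noether number $\rho(g,r,d)=g-(r+1)(g-d+r)$ is negative, where $g$ is the genus of $C$, this bundle is not simple, and one hopes to account for $A$ by a line bundle on $S$.

To make this precise, put $L:=\oo_S(C)$. One says that $M\in\Pic(S)$ is \emph{adapted to $|L|$} if both $M$ and $L\otimes M^\vee$ have at least two independent sections and $\Cliff(M|_{C'})$ is the same for all smooth $C'\in|L|$. Here $\Cliff=\deg-2h^0+2$. A \emph{Donagi-Morrison lift} of $A$ is a line bundle $M$ adapted to $|L|$ such that:
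\begin{itemize}
\item[(i)] every $A_0\in|A|$ is contained in $M_0\cap C$ for some $M_0\in|M|$;
\item[(ii)] $\Cliff(M|_C)\leq\Cliff(A)$.
\end{itemize}
The following is Lelli-Chiesa's version of a conjecture made in \cite{dm}.

\begin{conj}[{\cite[Conjecture 1.3]{lc}}]\label{conj}
Let $C\subset S$ be a smooth irreducible curve of genus $g\geq2$. Every complete, base point free $g^r_d$ on $C$ with $d\leq g-1$ and $\rho(g,r,d)<0$ has a Donagi-Morrison lift.
\end{conj}

Pencils were treated by Donagi and Morrison \cite{dm}, and nets, under hypotheses on $L$, by Lelli-Chiesa \cite{lc3} and Rasmussen \cite{ras}. Lifts have also been constructed under numerical conditions on $g$, $r$, $d$ \cite{ah,wk,wat}, and for series computing the Clifford index \cite[Theorem 1.1]{lc} or its Brill-Noether special variant \cite{hab}. In general the conjecture is false, as Knutsen and Lelli-Chiesa showed in the Appendix to \cite{lc}. The main result of \cite{lc}, which is our only concern here, traces such failures to secant varieties.

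Let $X\in|L|$ be integral, and let $B$ be a globally generated, torsion free sheaf of rank $1$ and degree $d$ on $X$ with $h^0(B)=r+1$. Denote by $E_{X,B}$ the dual of the kernel of $H^0(B)\otimes\oo_S\to B$. For $0\leq f<e$, the \emph{secant variety} $V^{e-f}_e(B)$ consists of the quotients $q:B\to Q$ of length $e$ with $h^0(\ker q)\geq r+1-e+f$. Its expected dimension is
$$\mathrm{expdim}\,V^{e-f}_e(B)=e-f(r+1-e+f).$$
We call $(X,B)$ an \emph{admissible deformation} of $(C,A)$ if it is a deformation of $(C,A)$ and $E_{X,B}\simeq E_{C,A}$. In the terminology of \cite{lc}, the pair $(C,A)$ \emph{has no unexpected secant varieties up to deformation} if, for every admissible deformation $(X,B)$, all the varieties $V^{e-f}_e(B)$ of negative expected dimension are empty.

\begin{thm}[{Lelli-Chiesa, \cite[Theorem 1.4]{lc}}]\label{main}
Let $C$ be a smooth irreducible curve of genus $g\geq 2$ on a $K3$ surface $S$ without $(-2)$-curves, and let $A$ be a complete, base point free $g^r_d$ on $C$ with $d\leq g-1$ and $\rho(g,r,d)<0$. If $(C,A)$ has no unexpected secant varieties up to deformation, then $A$ has a Donagi-Morrison lift.
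\end{thm}

The proof in \cite{lc} starts from the Harder-Narasimhan and Jordan-H\"older filtrations of the coherent system $(E_{C,A},H^0(E_{C,A}))$. The resulting sheaves need not be locally free or globally generated. They are controlled by a theory of generalized LM bundles, which covers their degeneracy loci, their elementary modifications and their Clifford indices.

We show that all this can be dispensed with, because a single secant variety suffices, namely $V^1_2(B)$. Its expected dimension is $2-r$. Theorem \ref{main} is therefore contained in the following statement.

\begin{thm}\label{strong}
Let $C$ be a smooth irreducible curve of genus $g\geq2$ on a $K3$ surface $S$ without $(-2)$-curves, and let $A$ be a complete, base point free $g^r_d$ on $C$ with $d\leq g-1$. Then $A$ has a Donagi-Morrison lift in each of the following cases:
\begin{itemize}
\item[(a)] $r\leq2$ and $\rho(g,r,d)<0$;
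\item[(b)] $r\geq3$ and $V^1_2(B)=\emptyset$ for every admissible deformation $(X,B)$ of $(C,A)$.
\end{itemize}
\end{thm}

The new point is that case (b) does not depend on the non-simplicity of $E_{C,A}$. The inequality $d\leq g-1$ says that $h^0(E_{C,A})$ is at least twice the rank, and this alone produces a section with two zeros. If the section vanishes along a curve, we obtain a lift. Otherwise, Bertini's Theorem turns its two zeros into a point of some $V^1_2(B)$.

Several ingredients are borrowed. Endomorphisms that drop rank come from \cite{laz}, and case (a) follows the use of their rank one images in \cite{dm}; see also \cite[Lemma 4.1]{wk}. The recovery of curves and linear series from sections of a bundle goes back to \cite{laz,gl}. The plan of getting lifts from line subbundles and secant divisors from degeneracy loci is Lelli-Chiesa's. In particular, the Appendix to \cite{lc} uses the zeros of one section, in an example, to find a deformation that is not very ample.

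Section 2 recalls LM bundles and describes the deformations that we need. Section 3 constructs a lift from a section vanishing along a curve. In Section 4 we find the section with two zeros and prove Theorem \ref{strong}. No result of \cite{lc} is used.

\subsection{Notation and preliminaries}
We work over $\mathbb C$. Throughout, $S$ is a smooth projective $K3$ surface, $C\subset S$ is a smooth irreducible curve of genus $g\geq2$, and $A$ is a complete, base point free $g^r_d$ on $C$ with $r\geq1$. The last condition is harmless, since $\rho(g,0,d)=d\geq0$. We allow $\omega_C\otimes A^\vee$ to have base points.

Suppose that $L=M\otimes N$ with $h^0(M),h^0(N)\geq2$, and let $C'\in|L|$ be smooth. As $h^0(N^\vee)=0$, the restriction map $H^0(M)\to H^0(M|_{C'})$ is injective, and it is bijective if $h^1(N)=0$. Moreover, $\Cliff(M|_{C'})=\Cliff(N|_{C'})$ by adjunction and Riemann-Roch. Hence:
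\begin{equation}\label{adapted}
\text{if $h^1(M)=0$ or $h^1(N)=0$, then $M$ is adapted to $|L|$.}
\end{equation}

We rely on three classical results.

\begin{thm}[{Bertini, \cite[\S6]{jou}}]\label{bertini}
Let $Y$ be a smooth irreducible quasi-projective variety, $\psi:Y\to\PP^n$ a morphism, and $k<\dim\psi(Y)$. The scheme-theoretic preimage of a general linear subspace of codimension $k$ is integral, of codimension $k$ in $Y$.
\end{thm}

\begin{thm}[{Saint-Donat, \cite[Proposition 2.6]{sd}}]\label{donat}
Let $N\in\Pic(S)$ be non-trivial, with $|N|$ non-empty and free of fixed components. If $N^2>0$, then $h^1(N)=0$. Otherwise $N=\oo_S(b\Sigma)$ for a smooth elliptic curve $\Sigma$ and some $b\geq1$, and one has $h^0(N)=b+1$ and $h^1(N)=b-1$.
\end{thm}

\begin{thm}[Clifford]\label{clifford}
Let $X\subset S$ be an integral curve, and let $F\subset\omega_X$ be a subsheaf of colength $\delta$ with $h^0(F)>0$. Then $2(h^0(F)-1)\leq X^2-\delta$.
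\end{thm}

The usual proof of the last statement \cite[III.1]{acgh} applies to singular $X$. The pairing $H^0(F)\times\Hom(F,\omega_X)\to H^0(\omega_X)$ has no zero divisors, so Hopf's lemma and duality give $h^0(F)+h^1(F)\leq p_a(X)+1$. One then adds $\chi(F)=p_a(X)-1-\delta$.

\section{Lazarsfeld-Mukai bundles}

The LM bundle $E:=E_{C,A}$ is defined by the first of the two dual sequences
\begin{gather}
0\to E^\vee\to H^0(A)\otimes\oo_S\to A\to0,\label{def}\\
0\to V_0\otimes\oo_S\to E\to\omega_C\otimes A^\vee\to0,\label{dual}
\end{gather}
where $V_0:=H^0(A)^\vee$. These sequences, Riemann-Roch and Serre duality give the following standard facts.

\begin{prop}[{\cite[\S1]{laz}}]\label{basic}
The bundle $E$ has rank $r+1$ and determinant $L$. Moreover:
\begin{itemize}
\item $h^0(E^\vee)=h^1(E^\vee)=0$;
\item $H^0(E)/V_0=H^0(\omega_C\otimes A^\vee)$ has dimension $g-d+r$, and $E$ is globally generated away from the base points of $\omega_C\otimes A^\vee$;
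\item $\chi(E^\vee\otimes E)=2-2\rho(g,r,d)$, so $E$ has a non-scalar endomorphism if $\rho(g,r,d)<0$.
\end{itemize}
\end{prop}

We deform $(C,A)$ by moving $V_0$ inside $H^0(E)$.

\begin{lem}\label{deform}
Let $V\subset H^0(E)$ be a subspace of dimension $r+1$ such that the zero scheme of the determinant of $V\otimes\oo_S\to E$ is an integral curve $X$. Define $B$ by
\begin{equation}\label{B}
0\to E^\vee\to V^\vee\otimes\oo_S\to B\to0.
\end{equation}
Then $H^0(B)=V^\vee$, and $(X,B)$ is an admissible deformation of $(C,A)$.
\end{lem}

\begin{proof}
The resolution (\ref{B}) shows that $B$ is pure of dimension $1$. The determinant annihilates $B$ and vanishes simply along $X\in|L|$, so $B$ is torsion free of rank $1$ on $X$. Since $h^0(E^\vee)=h^1(E^\vee)=0$, we have $H^0(B)=V^\vee$. Thus $B$ is globally generated and $E_{X,B}\simeq E$.

The subspaces $V$ as in the statement form an open, hence irreducible, subset of the Grassmannian $G(r+1,H^0(E))$. Over it the curves $X$ form a flat family, and so do the sheaves $B$, being the cokernels of a fibrewise injective map of vector bundles. By (\ref{def}), the member of this family at $V_0$ is $(C,A)$. In particular $\deg B=d$.
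\end{proof}

\section{Sections vanishing along a curve}

The next proposition takes the place of \cite[Proposition 5.1]{lc}, from which we borrow the choice of $L(-\Sigma)$ in Step III. Instead of estimating Chern classes of a quotient of $E$, we extend $|A|$ to a linear system on $S$ and count base points.

\begin{prop}\label{lift}
Assume that $S$ has no $(-2)$-curves. If a nonzero section of $E$ vanishes along a curve, then $A$ has a Donagi-Morrison lift.
\end{prop}

\begin{proof}
Every integral curve on $S$ has nonnegative square, and so it moves by Riemann-Roch. Hence every non-trivial effective line bundle has at least two independent sections and no fixed components.

\medskip\noindent\emph{STEP I: Extension of $|A|$ to $S$.}

Let $\Gamma$ be an integral curve with $H^0(E(-\Gamma))\neq0$. We have $h^0(\oo_S(-\Gamma))=h^1(\oo_S(-\Gamma))=0$. Twisting (\ref{dual}) by $\oo_S(-\Gamma)$ therefore gives a nonzero section $t$ of $L(-\Gamma)|_C\otimes A^\vee$, and
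$$t\cdot H^0(A)\subset H^0(L(-\Gamma)|_C)\simeq H^0(L(-\Gamma)).$$
This defines an $r$-dimensional linear system on $S$, no member of which contains $C$. Let $\Phi$ be its fixed part and $\Lambda\subset|M|$ its moving part, and put $N:=L\otimes M^\vee=\oo_S(\Gamma+\Phi)$. Then $h^0(M),h^0(N)\geq2$, and
$$\Lambda|_C=\Delta+|A|,\qquad\text{where }\Delta:=\mathrm{div}(t)-\Phi|_C.$$
The divisor $\Delta$ is effective because $|A|$ has no base points, so $M$ satisfies condition (i). Set $\delta:=\deg\Delta$. As a subscheme of $S$, the divisor $\Delta$ lies on every member of $\Lambda$. Two general members have no common component, whence $\delta\leq M^2$.

\medskip\noindent\emph{STEP II: The line bundle $M$ satisfies condition (ii).}

If $\delta=0$, then $M|_C\simeq A$. Assume $\delta>0$. We claim that
\begin{equation}\label{count}
M^2-\delta\geq2(r-1).
\end{equation}
Consider the map $S\dashrightarrow\PP^r$ given by $\Lambda$. If its image is a surface, a general $X\in\Lambda$ is integral by Theorem \ref{bertini}. The subsheaf of $\omega_X=M|_X$ of sections vanishing on $\Delta$ has colength $\delta$ and at least $r$ independent global sections. So (\ref{count}) follows from Theorem \ref{clifford}.

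If the image is a curve, it is rational, since $h^1(\oo_S)=0$. Factoring through its normalization $\PP^1$, we find a line bundle $P$ and sections $p_0,p_1\in H^0(P)$ with finitely many common zeros such that $M=P^{\otimes j}$, and $\Lambda$ is spanned by $r+1$ independent forms of degree $j$ in $p_0,p_1$ with no common zero on $\PP^1$. It follows that $j\geq r$ and $\Delta=j\Delta'$, where $\Delta'$ is the divisor on $C$ defined by $p_0=p_1=0$. Now $0<\deg\Delta'\leq P^2$ and $P^2$ is even, so
$$M^2-\delta\geq j(j-1)P^2\geq2(r-1).$$
This proves (\ref{count}). Since $h^0(M|_C)\geq h^0(M)\geq M^2/2+2$, we conclude that
$$\Cliff(M|_C)\leq d+\delta-M^2-2\leq d-2r=\Cliff(A).$$

\medskip\noindent\emph{STEP III: Choice of an adapted line bundle.}

If $h^1(M)=0$ or $h^1(N)=0$, then $M$ is a lift by (\ref{adapted}). Otherwise, Theorem \ref{donat} gives $M=\oo_S(a\Sigma')$ and $N=\oo_S(b\Sigma)$ for smooth elliptic curves $\Sigma,\Sigma'$, with $a\geq r$ and $b\geq2$. Put $m:=\Sigma\cdot\Sigma'$, which is positive because $L^2>0$. The pencil $|\Sigma'|$ maps $\Sigma$ onto $\PP^1$ with degree $m$, so $m\geq2$. Since $\delta\leq M^2=0$, we have $d=M\cdot C=abm$.

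The line bundle $M':=L(-\Sigma)=M((b-1)\Sigma)$ inherits condition (i) from $M$. It is adapted to $|L|$ by (\ref{adapted}), because $h^1(\oo_S(\Sigma))=0$. Finally,
$$\Cliff(M'|_C)=\Cliff(\oo_C(\Sigma))\leq am-2<2am-2a\leq d-2r.$$
Thus $M'$ is a lift.
\end{proof}

\section{Sections with two zeros and secant varieties}

We come to the main step. It holds on every $K3$ surface, whatever the sign of $\rho(g,r,d)$.

\begin{prop}\label{two}
If $d\leq g-1$, then either a nonzero section of $E$ vanishes along a curve, or $V^1_2(B)\neq\emptyset$ for some admissible deformation $(X,B)$ of $(C,A)$.
\end{prop}

\begin{proof}
Fix a point $x\in C$ which is not a base point of $\omega_C\otimes A^\vee$. This is possible, as $h^0(\omega_C\otimes A^\vee)=g-d+r\geq r+1\geq2$.

\medskip\noindent\emph{STEP I: A nonzero section $\sigma$ of $E$ vanishes at $x$ and at a second point $y$.}

Since $h^0(E)\geq2(r+1)$, there are $r+1$ linearly independent sections vanishing at $x$. Their determinant is a section of $L$ that vanishes at $x$. A section of a line bundle on a surface has no isolated zeros, so the determinant also vanishes at some $y\neq x$. A non-trivial linear combination $\sigma$ of the $r+1$ sections then vanishes at $y$.

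If $\sigma$ vanishes along a curve, we are done. From now on we assume that it has finitely many zeros.

\medskip\noindent\emph{STEP II: The section $\sigma$ belongs to a subspace $V$ as in Lemma \ref{deform}.}

Let $\pi:\PP(E)\to S$ be the bundle of one-dimensional quotients of $E$. We regard sections of $E$ as sections of $\oo_{\PP(E)}(1)$, and we let $\psi$ be the morphism that they define outside their base locus. Let $S^\circ\subset S$ be the complement of the finite set formed by the zeros of $\sigma$ and the base points of $\omega_C\otimes A^\vee$. By Proposition \ref{basic}, $\psi$ is defined over $S^\circ\cup\{x\}$.

Let $Y\subset\PP(E)$ be the divisor of $\sigma$. Its part $Y^\circ$ over $S^\circ$ is a $\PP^{r-1}$-bundle. It is dense in $Y$, because $Y$ has pure dimension $r+1$ and the fibres of $\pi$ have dimension $r$. Hence $Y$ is irreducible.

By (\ref{dual}), the common zero locus of $V_0$ in $\PP(E)$ is the curve $\tilde C:=\PP(\omega_C\otimes A^\vee)\simeq C$. On this curve $\psi$ is given by $|\omega_C\otimes A^\vee|$, so it is not constant. Let $\tilde x\in\tilde C$ be the point over $x$. The sections in $V_0$ vanish on the fibre of $\psi$ through $\tilde x$; this fibre thus lies in $\tilde C$ and is finite. But $\tilde x\in Y$, since $\sigma(x)=0$. It follows that $\dim\psi(Y^\circ)=r+1$.

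By Theorem \ref{bertini}, general sections $\sigma_1,\dots,\sigma_r\in H^0(E)$ cut out an integral curve $Z$ on $Y^\circ$. As a scheme, $Z=\PP(T|_{S^\circ})$, where $T$ is the cokernel of
$$(\sigma,\sigma_1,\dots,\sigma_r):\oo_S^{\oplus(r+1)}\to E.$$
Since $\dim Z=1$, the determinant of this map is nonzero. It defines a curve $X\in|L|$, and $\pi(Z)=X\cap S^\circ$. The fibres of $Z\to X\cap S^\circ$ are finite and are linear spaces, so they are single points. Hence $T|_{S^\circ}$ is locally cyclic. Its Fitting ideal is generated by the determinant, so it is locally isomorphic to $\oo_X$, and $Z\simeq X\cap S^\circ$. The divisor $X$ is thus integral away from a finite set, and therefore integral. We take $V:=\langle\sigma,\sigma_1,\dots,\sigma_r\rangle$.

\medskip\noindent\emph{STEP III: The sheaf $B$ associated with $V$ satisfies $V^1_2(B)\neq\emptyset$.}

Pairing with $\sigma\in V$ and restricting to $\{x,y\}$ gives a surjection
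$$V^\vee\otimes\oo_S\to\oo_S\to\oo_{\{x,y\}}.$$
It is zero on the subsheaf $E^\vee$ in (\ref{B}), because $\sigma(x)=\sigma(y)=0$. It therefore induces a quotient $q:B\to\oo_{\{x,y\}}$ of length $2$. The hyperplane $\sigma^\perp\subset V^\vee=H^0(B)$ is contained in $H^0(\ker q)$. Thus $h^0(\ker q)\geq r$, that is, $q\in V^1_2(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
By Proposition \ref{lift}, it suffices to find a nonzero section of $E$ that vanishes along a curve. In case (b), Proposition \ref{two} provides one.

In case (a), take a non-scalar endomorphism of $E$ and subtract one of its eigenvalues at some point. We obtain an endomorphism $\varphi\neq0$ whose determinant, being constant, is zero. As $E$ has rank at most $3$, either $\varphi$ has rank $1$, or $E$ has rank $3$ and $\varphi$ has rank $2$. In the latter case the adjugate of $\varphi$ has rank $1$. So $E$ always has an endomorphism with image $N\otimes I_\xi$, where $N$ is a line bundle and $\xi$ is a finite, possibly empty, subscheme. This image is a quotient of $E$. Hence $N$ is effective, because $E$ is generically generated, and non-trivial, because $h^0(E^\vee)=0$. Taking double duals gives $N\hookrightarrow E$, and any nonzero section of $N$ vanishes along a curve.
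\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $r\leq2$, we are in case (a) of Theorem \ref{strong}. If $r\geq3$, then $\mathrm{expdim}\,V^1_2(B)=2-r<0$ for every admissible deformation $(X,B)$. These varieties are then empty by hypothesis, and we are in case (b).
\end{proof}

\begin{rem}
Each hypothesis of Theorem \ref{main} has a separate role. The absence of $(-2)$-curves enters only in Proposition \ref{lift}. The non-simplicity of $E$ is needed only for $r\leq2$. The bound $d\leq g-1$ and the condition on secant varieties are needed only for $r\geq3$.
\end{rem}

\end{document}
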